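\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for gaussian empirical approximation]{The exact threshold for empirical approximation of the gaussian distribution in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G,G_1,\dots,G_m$ be independent standard gaussian vectors in $\R^d$. For every $A\subset S^{d-1}$ and every $m$ we determine, up to absolute constants, the smallest $\Delta$ for which, with high probability,
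\[
\sup_{x\in A}\left|\frac1m\sum_{i=1}^m 1_{\{\inr{G_i,x}\le t\}}-\P(\inr{G,x}\le t)\right|\le \Delta+\sigma(t)\sqrt\Delta\quad\text{for all }t\in\R,
\]
where $\sigma^2(t)$ is the variance of the indicator. The threshold is a fixed point of Talagrand's $\gamma_2$ functional, taken with respect to metrics that are linear in the Euclidean distance at small scales and behave like its square root at larger ones.

It follows that the factor $\log^3$ in the $\gamma_1$ bound of Bartl and Mendelson can be replaced by $\log^{3/2}$ and by nothing smaller, and that the threshold of the sphere is of order $\frac dm\log\log\frac md$. We also find the order of the expected deviation at each fixed $t$.
\end{abstract}

\maketitle

\section{Introduction}

By the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \cite{DKW}, a sample of size $m$ determines a distribution function on the line up to an error of order $1/\sqrt m$. In the tails the error is smaller, because the variance is. This article studies when that refined approximation holds simultaneously for a family of marginals of a gaussian vector.

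Let $G$ be the standard gaussian vector in $\R^d$ and let $G_1,\dots,G_m$ be independent copies of it. Denote by $g$ a standard gaussian variable and by $F_g$ its distribution function. For $x\in S^{d-1}$ and $t\in\R$ put
\[
F_{m,x}(t)=\frac1m\sum_{i=1}^m1_{\{\inr{G_i,x}\le t\}},\qquad \sigma^2(t)=F_g(t)(1-F_g(t)).
\]
Given $A\subset S^{d-1}$ and $\Delta>0$, the \emph{scale sensitive DKW inequality} is the statement that
\begin{equation}\label{eq:dkw}
|F_{m,x}(t)-F_g(t)|\le\Delta+\sigma(t)\sqrt\Delta\qquad\text{for all }x\in A\text{ and }t\in\R.
\end{equation}
The following is the gaussian case of a question posed by Bartl and Mendelson \cite{BM}.

\begin{tcolorbox}
\begin{question}\label{q}
Given $A$ and $m$, for which $\Delta$ does \eqref{eq:dkw} hold with probability at least $1-2\exp(-c\Delta m)$?
\end{question}
\end{tcolorbox}

For a single direction the answer is $\Delta\gtrsim\frac{\log\log m}{m}$, and the probability estimate is optimal \cite{BMvar}. For $A=S^{d-1}$ it suffices that $\Delta\gtrsim\frac dm\log(\frac{em}d)$, see \cite{Men}. The known estimate for general sets uses Talagrand's functionals.

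\begin{definition}
Let $(T,\rho)$ be a pseudo-metric space. A sequence of subsets $T_s\subset T$ is \emph{admissible} if $|T_0|=1$ and $|T_s|\le2^{2^s}$. For $\alpha>0$ let
\[
\gamma_\alpha(T,\rho)=\inf\sup_{x\in T}\sum_{s\ge0}2^{s/\alpha}\rho(x,T_s),
\]
where the infimum is over admissible sequences. We omit $\rho$ when it is the Euclidean distance.
\end{definition}

\begin{theorem}[Bartl and Mendelson \cite{BM}]\label{thm:BM}
If $A\subset S^{d-1}$ is symmetric, $m\ge\gamma_1(A)$ and
\[
\Delta\ge C\frac{\gamma_1(A)}m\log^3\left(\frac{em}{\gamma_1(A)}\right),
\]
then \eqref{eq:dkw} holds with probability at least $1-2\exp(-c\Delta m)$.
\end{theorem}

For the weaker conclusion $\sup_{x\in A}\|F_{m,x}-F_g\|_{L_\infty}\le\sqrt\Delta$, the same authors later lowered the power of the logarithm to $2$ \cite{BMunif}. The lower bound in \cite{BM} is a Sudakov-type estimate at $t=0$. It matches these results only up to logarithmic factors in $d$ and $m$, and only when $m$ is large in terms of $A$.

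We answer Question \ref{q} for all $A$ and $m$, up to absolute constants.

\subsection{The threshold}

For $\lambda>0$ and $a\ge0$ let
\[
\psi_\lambda(a)=\min\left\{1,\ \sqrt a,\ \frac a{\sqrt\lambda}\right\}.
\]
This function is concave and non-decreasing, so for every $t\in\R$
\[
\rho_{t,\lambda}(x,y)=\psi_\lambda\big((1+|t|)\|x-y\|_2\big)
\]
is a metric. Our complexity parameter is
\[
\Lambda(A,t,\lambda)=\gamma_2^2(A,\rho_{t,\lambda}).
\]
The first two terms in $\psi_\lambda$ describe the $L_2$ distance between the indicators of two halfspaces at level $t$, normalized by $\sigma(t)$. The third accounts for the finite sample size: if a relative error $\lambda\le1$ is allowed, then below the scale $\lambda/(1+|t|)$ only the gaussian width of $A$ matters.

For $0<\Delta\le1$ set
\[
\Theta(A,\Delta)=\log\log\left(\frac{e^e}\Delta\right)+\sup_{t:\ \sigma^2(t)\ge\Delta}\Lambda\left(A,t,\frac{\sqrt\Delta}{\sigma(t)}\right),
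\]
where an empty supremum is $0$. This is non-increasing in $\Delta$, and $\Theta(A,1)=1$. Define
\[
\Delta^*(A,m)=\inf\{\Delta\in(0,1]:\Delta m\ge\Theta(A,\Delta)\}.
\]

\begin{tcolorbox}
\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $c$ such that for every $A\subset S^{d-1}$ and every $m\ge1$:
\begin{enumerate}[(a)]
\item If $\Delta\ge C\Delta^*(A,m)$, then \eqref{eq:dkw} holds with probability at least $1-2\exp(-c\Delta m)$.
\item If $\Delta\le c\Delta^*(A,m)$, then \eqref{eq:dkw} fails with probability at least $0.9$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

\subsection{The optimal bounds in terms of $\gamma_1$, dimension and width}

The first consequence is the sharp form of Theorem \ref{thm:BM}. In particular, the logarithm there cannot be removed.

\begin{tcolorbox}
\begin{theorem}\label{thm:gamma1}
Let $1\le\gamma\le m$. If $A\subset S^{d-1}$ and $\gamma_1(A)\le\gamma$, then
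\[
\Delta^*(A,m)\le C\frac\gamma m\log^{3/2}\left(\frac{em}\gamma\right).
\]
Conversely, there are $d$ and a symmetric set $A\subset S^{d-1}$ with $\gamma_1(A)\le C\gamma$ and $\Delta^*(A,m)\ge c\frac\gamma m\log^{3/2}(\frac{em}\gamma)$.
\end{theorem}
\end{tcolorbox}

For a particular set the threshold can be much smaller. Write $w(A)=\E\sup_{x\in A}\inr{G,x}$ for the gaussian width.

\begin{corollary}\label{cor:examples}
\begin{enumerate}[(a)]
\item If $2\le d\le m$, then $\Delta^*(S^{d-1},m)\sim\frac dm\log\log(\frac{e^em}d)$.
\item For every $A$ and $m$, $\Delta^*(A,m)\lesssim\big(\frac{1+w^2(A)}m\big)^{2/3}$.
\item If $A=\{x\in S^{d-1}:\|x-e_1\|_2\le d^{-1/2}\}$, $d\ge4$ and $m\le d^{3/2}$, then $\Delta^*(A,m)\sim m^{-2/3}$.
\end{enumerate}
\end{corollary}

The cap in (c) has $w(A)\sim1$, so (b) is sharp. It also has $\gamma_1(A)\sim\sqrt d$. Thus, for $m\le\sqrt d$, no bound of the form $\gamma_1(A)/m$ is informative, although the threshold is polynomially small.

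\subsection{The deviation at a fixed level}

The method also gives the size of the deviation at each $t$. This includes the far tails, where the term $\Delta$ in \eqref{eq:dkw} is wasteful. For $\delta>0$ put
\[
\lambda_t(\delta)=\log\left(1+\frac{\delta}{\P(g>|t|)}\right),
\]
and, with the convention $\inf\emptyset=1$,
\[
\delta^*(A,m,t)=\inf\left\{\delta\in\left[\tfrac1m,1\right]:\ m\delta\lambda_t(\delta)\ge1+\Lambda(A,t,\lambda_t(\delta))\right\}.
\]

\begin{tcolorbox}
\begin{theorem}\label{thm:level}
For every $A\subset S^{d-1}$, $m\ge1$ and $t\in\R$,
\[
\frac1m+\E\sup_{x\in A}|F_{m,x}(t)-F_g(t)|\sim\delta^*(A,m,t).
\]
\end{theorem}
\end{tcolorbox}

The unweighted supremum over $t$ is governed by the level $t=0$.

\begin{corollary}\label{cor:unif}
For every $A\subset S^{d-1}$ and $m\ge1$,
\[
\E\sup_{x\in A}\|F_{m,x}-F_g\|_{L_\infty}\sim\delta^*(A,m,0).
\]
If $\max\{1,\gamma_1(A)\}\le\gamma\le m$, this is at most $C\sqrt{\frac\gamma m\log(\frac{em}\gamma)}$. That order is attained by the sets in the second part of Theorem \ref{thm:gamma1}.
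\end{corollary}

Together with the bounded differences inequality, this lowers the power of the logarithm in \cite{BMunif} from $2$ to the optimal value $1$ in the gaussian case. The result of \cite{BMunif} covers many other distributions, about which we make no claim.

\subsection{Related work}

Two ideas come from \cite{BM}. One is to chain the indicators down to a level determined by the allowed error and to treat the remainder separately. The other is to derive lower bounds from a conditional Bernoulli process. The new ingredients are a lossless estimate for the end of the chain (Lemma \ref{lem:end}) and lower bounds that recover the whole chaining functional (Section \ref{sec:lower}).

Local gaussian widths, and the exponent in Corollary \ref{cor:examples}(b), are familiar from random hyperplane tessellations. Oymak and Recht \cite{OR} used them in upper bounds. Dirksen, Mendelson and Stollenwerk \cite{DMS} proved their necessity for convex bodies, using the Dvoretzky--Milman theorem on a small set of coordinates, and Dirksen and Strachan \cite{DS} gave an example on the sphere. Lemma \ref{lem:width} follows the same idea but needs no convexity.

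For a fixed VC class and $m\to\infty$, iterated logarithm rates for weighted empirical processes go back to Alexander \cite{Al}. The point of Corollary \ref{cor:examples}(a) is that it is uniform in $d$ and $m$. Finally, the recent article \cite{BMmarg} bounds the $L_1$ distance between $F_{m,x}$ and $F_g$ in terms of $w(A)$. That distance behaves differently from the pointwise errors considered here.

\medskip
\emph{Notation.} The letters $c,C,c_1,C_1,\dots$ denote positive absolute constants whose values may change. We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. The closed Euclidean ball with centre $y$ and radius $\xi$ is $B(y,\xi)$. The set $A$ is non-empty and, to make suprema measurable, Borel.

\section{Preliminaries}

Let $f_g$ be the density of $g$ and let $Q(t)=\P(g>t)$. For $t\ge0$ we always write
\[
\tau=1+t,\qquad u=Q(t),\qquad n=mu,
\]
and note that $u/2\le\sigma^2(t)\le u$. Set $H_{x,t}=\{z\in\R^d:\inr{z,x}>t\}$ and
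\[
N(x,t)=|\{i:G_i\in H_{x,t}\}|,\qquad Z(x,t)=N(x,t)-mQ(t).
\]
Thus $|Z(x,t)|=m|F_{m,x}(t)-F_g(t)|$. Negative levels are handled by replacing $G_i$ with $-G_i$. This turns open halfspaces into closed ones, which affects none of the arguments, so we only treat $t\ge0$.

Directly from the definition, for $\lambda\le\lambda'$,
\begin{equation}\label{eq:mono}
\Lambda(A,t,\lambda')\le\Lambda(A,t,\lambda)\le\frac{\lambda'}\lambda\Lambda(A,t,\lambda'),\qquad\Lambda(A,t,\lambda)\le\tau^2\Lambda(A,0,\lambda).
\end{equation}

We use the following facts from \cite[Chapter 2]{Tal}. By the majorizing measures theorem, a centred gaussian process with $\|X_x-X_y\|_{L_2}=\rho(x,y)$ satisfies $\E\sup_{x\in T}X_x\sim\gamma_2(T,\rho)$. If $\mathcal N(\eps)$ denotes the covering numbers of $(T,\rho)$, then
\begin{equation}\label{eq:entropy}
\sup_{\eps>0}\eps\sqrt{\log\mathcal N(\eps)}\lesssim\gamma_2(T,\rho)\lesssim\int_0^\infty\sqrt{\log\mathcal N(\eps)}\,d\eps.
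\end{equation}
Also, $\gamma_2(T,\rho+\rho')\lesssim\gamma_2(T,\rho)+\gamma_2(T,\rho')$.

The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} states that if two bounded gaussian processes have the same mean function and $\E(X_x-X_y)^2\le\E(Y_x-Y_y)^2$ for all $x,y$, then $\E\sup X_x\le\E\sup Y_x$. Finally, a sum $S$ of independent $[0,1]$-valued variables with $\E S=\mu$ satisfies, for $a>0$,
\begin{equation}\label{eq:chernoff}
\P(S\ge2\mu+a)\le e^{-a},\qquad\P(S\ge a)\le\left(\frac{e\mu}a\right)^a,\qquad\P\left(S\le\frac\mu2\right)\le e^{-\mu/8}.
\end{equation}
For these bounds, and for gaussian concentration and the inequalities of Bernstein and Efron--Stein, see \cite{BLM}.

\begin{lemma}\label{lem:tail}
Let $t\ge0$ and $h>0$.
\begin{enumerate}[(a)]
\item $c\tau u\le f_g(t)\le\tau u$, $\ Q(t+h)\le ue^{-th}$, and $Q(t+1/\tau)\ge e^{-2}u$.
\item $\P(|g-t|\le h)\ge\min\{\frac13,u(e^{c\tau h}-1)\}$.
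\item For $z\in[t,\tau]$,
\[
\P(|g-z|\le h)\le2\tau hu\,e^{\tau h},\qquad\E e^{-(g-z)^2/h^2}\le2\tau hu\,e^{\tau^2h^2/4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the standard bounds on Mills' ratio, $-(\log Q)'(z)=f_g(z)/Q(z)$ is at least $\max\{z,c(2+z)\}$ for $z\ge-1$, and at most $1+z$ for $z\ge0$. This gives (a). It also gives $Q(t-h)\ge ue^{c\tau h/2}$ for $h\le\tau$, while for $h>\tau$ the probability in (b) is at least $\P(-1\le g\le0)\ge\frac13$. For (c), integrate the bound $f_g(z+a)\le\tau u\,e^{-za}$, which is valid for all $a\in\R$.
\end{proof}

The next lemma is a sharp, two-sided version of the estimate on symmetric differences in \cite{BM}.

\begin{lemma}\label{lem:sym}
For $x,y\in S^{d-1}$ and $t\ge0$,
\begin{align*}
\P(G\in H_{x,t}\triangle H_{y,t})&\sim u\min\{1,\tau\|x-y\|_2\},\\
\P(G\in H_{x,t}\cap H_{y,t})&\le u\exp(-t^2\|x-y\|_2^2/8).
\end{align*}
\end{lemma}

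\begin{proof}
Let $\theta\sim\|x-y\|_2$ be the angle between $x$ and $y$. By Plackett's identity \cite{Pl}, the derivative of $\P(G\in H_{x,t}\cap H_{y,t})$ with respect to the correlation $\cos\theta$ is the bivariate normal density at $(t,t)$. Integrating,
\[
\P(G\in H_{x,t}\triangle H_{y,t})=\frac{e^{-t^2/2}}\pi\int_0^\theta\exp\left(-\frac{t^2}2\tan^2\frac\phi2\right)d\phi.
\]
The integrand is at most $1$, and it is at least $e^{-1/2}$ for $\phi\le1/\tau$. The left side is also at most $2u$. Since $e^{-t^2/2}\sim\tau u$, the first claim follows.

If $y=-x$ the intersection is empty. Otherwise its probability is at most $Q(2t/\|x+y\|_2)$, and $2/\|x+y\|_2\ge1+\|x-y\|_2^2/8$. Now apply Lemma \ref{lem:tail}(a).
\end{proof}

Let $(\eps_i)$ be independent symmetric signs, independent of the sample. For a finite set $V\subset\R^m$ put $b(V)=\E\max_{v\in V}\sum_i\eps_iv_i$. The following is a special case of an inequality of Talagrand \cite[Chapter 6]{Tal}. We include a short derivation.

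\begin{lemma}\label{lem:bernoulli}
If $V\subset\{0,1\}^m$, then $w(V)\lesssim b(V)+\sqrt{b(V)\log|V|}$.
\end{lemma}

\begin{proof}
By the Bednorz--Lata\l a theorem \cite{BL}, $V\subset V_1+V_2$, where $\sup_{v\in V_1}\|v\|_1\lesssim b(V)$ and $w(V_2)\lesssim b(V)$. For each $v\in V$ fix a decomposition $v=v'+v''$ with $v'\in V_1$ and $v''\in V_2$. Let $P$ be the nearest point map onto $[0,1]^m$. Then $|(v-Pv'')_i|\le\min\{1,|v_i'|\}$, so $\|v-Pv''\|_2^2\lesssim b(V)$. The vectors $v-Pv''$ therefore form a set of width at most $C\sqrt{b(V)\log|V|}$. Since $P$ is a contraction, $w(PV_2)\le w(V_2)$.
\end{proof}

\section{The upper estimate}

\begin{proposition}\label{prop:upper}
Let $t\ge0$, $1\le k\le m$ and $\lambda=\log(1+k/n)$. If $k\lambda\ge1+\Lambda(A,t,\lambda)$, then with probability at least $1-Ce^{-k\lambda}$,
\[
|Z(x,t')|\le Ck\qquad\text{for all }x\in A\text{ and }t'\in[t,t+1/\tau].
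\]
\end{proposition}

We chain in the pair $(x,t')$ until the distances fall into the linear part of $\psi_\lambda$. What remains is to count the sample points that change sides when a halfspace is perturbed, and we begin with that.

\subsection{The end of the chain}

A point far from the boundary can cross it only by moving far. We exploit this by measuring the distance of the vector of displacements from a box whose sides depend on the sample.

\begin{lemma}\label{lem:end}
Let $y\in S^{d-1}$, $0<\xi\le1$ and $T\subset S^{d-1}\cap B(y,\xi)$. Let $z\ge0$ and $h,p>0$ with $4\xi^2z\le h$, and set $g_i=\inr{G_i,y}$. With probability at least $1-2e^{-p}$, for all $x\in T$ and $|z'-z|\le h/8$,
\begin{align*}
|N(x,z')-N(y,z)|&\le|\{i:|g_i-z|\le h\}|\\
&\quad+\frac C{h^2}\left(w^2(T)+\xi^2p+\xi^2m\,\E e^{-(g-z)^2/(32\xi)^2}\right).
\end{align*}
\end{lemma}

\begin{proof}
Let $V$ be the orthogonal projection of $T$ onto $y^\perp$. Then $V\subset B(0,\xi)$ and $w(V)\le w(T)$. Write $x=\alpha y+v$ with $v\in V$ and $\alpha=1-\|x-y\|_2^2/2\in[\frac12,1]$. Then
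\[
\inr{G_i,x}-z'=\alpha(g_i-z)+\inr{G_i,v}+\big(z-z'-(1-\alpha)z\big),
\]
and the last bracket is at most $h/4$ in absolute value. Put $a_i=|g_i-z|/8$. If $|g_i-z|>h$ and $|\inr{G_i,v}|<2a_i$, then $\inr{G_i,x}-z'$ has the same strict sign as $g_i-z$.

For $\zeta\in\R^m$ define
\[
\Psi(\zeta)=\Big(\sum_i(|\zeta_i|-a_i)_+^2\Big)^{1/2}=\sup_{\|\beta\|_2\le1}\Big(\inr{\beta,\zeta}-\sum_ia_i|\beta_i|\Big),
\]
and let $Y=\sup_{v\in V}\Psi\big((\inr{G_i,v})_{i=1}^m\big)$. An index with $|g_i-z|>h$ and $|\zeta_i|\ge2a_i$ contributes at least $h^2/64$ to $\Psi^2(\zeta)$. Hence
\[
|N(x,z')-N(y,z)|\le|\{i:|g_i-z|\le h\}|+64Y^2/h^2.
\]

Condition on $(g_i)$, which is independent of the process $(\inr{G_i,v})_{i,v}$. Then $Y$ is the supremum of a gaussian process indexed by the pairs $(\beta,v)$, and
\[
\|\beta\otimes v-\beta'\otimes v'\|_2^2\le4\xi^2\|\beta-\beta'\|_2^2+4\|v-v'\|_2^2.
\]
By the Sudakov--Fernique inequality, the conditional mean of $Y$ is at most $2w(V)+\E\Psi(2\xi G')$, where $G'$ is standard gaussian in $\R^m$. Tail integration gives $\E(2\xi|g|-a)_+^2\le8\xi^2e^{-a^2/(8\xi^2)}$ for $a\ge0$. Therefore
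\[
\E\Psi(2\xi G')\le3\xi\sqrt S,\qquad\text{where }S=\sum_ie^{-(g_i-z)^2/(32\xi)^2}.
\]
As a function of the gaussian matrix, $Y$ is $\xi$-Lipschitz. So with conditional probability at least $1-e^{-p}$,
\[
Y\le2w(T)+3\xi\sqrt S+\xi\sqrt{2p}.
\]
By \eqref{eq:chernoff}, $S\le2\E S+p$ with probability at least $1-e^{-p}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

Put $K=k\lambda\ge1$, $\bar\lambda=\min\{1,\lambda\}$ and $\rho=\rho_{t,\lambda}$. We repeatedly use that
\begin{equation}\label{eq:k}
k=n(e^\lambda-1)\ge n\lambda e^{\lambda/2}.
\end{equation}
Choose an admissible sequence $(A_s)$, with Euclidean nearest point maps $\pi_s$, such that
\[
\sup_{x\in A}\sum_{s\ge0}2^{s/2}\rho(x,\pi_sx)\le2\sqrt K.
\]
Let $I=[t,t+1/\tau]\subset[t,\tau]$. Choose grids $I_s\subset I$ of $4^s$ points and maps $\pi_s\colon I\to I_s$ with $|t'-\pi_st'|\le4^{-s}/\tau$. Then $|A_s\times I_s|\le2^{2^{s+1}}$.

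Fix a sufficiently large absolute constant $L$. Let $r$ be the smallest integer with $2^r\ge LK/\bar\lambda=Lk\max\{1,\lambda\}$, and set
\[
p=2^{r+2},\qquad\xi=\frac2\tau\sqrt{\frac{\lambda\bar\lambda}L},\qquad h=\frac\lambda{4\tau}.
\]

\medskip\noindent\emph{Step 1: the cells at level $r$.}
For $s\ge r$ we have $\rho(x,\pi_sx)\le2\sqrt{\bar\lambda/L}<\sqrt{\bar\lambda}$. If $\psi_\lambda(a)<\sqrt{\bar\lambda}$, then $\psi_\lambda(a)=a/\sqrt\lambda$. Hence
\[
\|x-\pi_rx\|_2\le\xi,\qquad\sum_{s\ge r}2^{s/2}\|x-\pi_sx\|_2\le\frac{2\lambda\sqrt k}\tau.
\]
The usual gaussian chaining bound, applied to $x-\pi_rx=\sum_{s\ge r}(\pi_{s+1}x-\pi_sx)$, shows that each non-empty cell $T_y=\{x\in A:\pi_rx=y\}$ satisfies $w(T_y)\lesssim\lambda\sqrt k/\tau$.

\medskip\noindent\emph{Step 2: reduction to $A_r\times I_r$.}
Since $\lambda\le\log(1+1/u)\lesssim\tau^2$, a large $L$ ensures that
\[
\xi\le\min\{1,h\},\qquad4\xi^2\tau\le h,\qquad256\tau^2\xi^2\le\lambda/2,\qquad4^{-r}/\tau\le h/8.
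\]
So Lemma \ref{lem:end} applies to $T_y$ and $z$ for every $(y,z)\in A_r\times I_r$. We have $w^2(T_y)/h^2\lesssim k$ and $\xi^2p/h^2\lesssim k$. By Lemma \ref{lem:tail}(c) and \eqref{eq:k},
\[
m\,\E e^{-(g-z)^2/(32\xi)^2}\lesssim n\lambda e^{\lambda/2}\le k.
\]
Similarly, $|\{i:|g_i-z|\le h\}|$ is binomial with mean at most $n\lambda e^{\lambda/4}\le ke^{-\lambda/4}$. By \eqref{eq:chernoff}, for a large $C_1=C_1(L)$,
\begin{equation}\label{eq:binom}
\P(S\ge C_1k)\le e^{-C_1k(1+\lambda/4)}\le e^{-p}\quad\text{if $S$ is binomial and }\E S\le ke^{-\lambda/4}.
\end{equation}
Finally, $m|Q(t')-Q(\pi_rt')|\le n\tau h\le k$. A union bound over $A_r\times I_r$ shows that with probability at least $1-3e^{-K}$,
\[
|Z(x,t')-Z(\pi_rx,\pi_rt')|\lesssim k\qquad\text{for all }x\in A,\ t'\in I.
\]
It remains to bound $Z(\pi_rx,\pi_rt')$.

\medskip\noindent\emph{Step 3: the case $\lambda>1$.}
Each $N(y,z)$ with $(y,z)\in A_r\times I_r$ is binomial with mean at most $n\le ke^{-\lambda/2}$. By \eqref{eq:binom} and the union bound, $|Z|\le C_1k$ on $A_r\times I_r$ with probability at least $1-e^{-K}$.

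\medskip\noindent\emph{Step 4: the case $\lambda\le1$.}
Now $2^r\lesssim k$. Note that $\min\{1,a\}\le\psi_\lambda^2(a)+\lambda$ and that $f_g\le\tau u$ on $I$. By Lemma \ref{lem:sym}, the symmetric difference of the halfspaces indexed by $(\pi_sx,\pi_st')$ and $(\pi_{s+1}x,\pi_{s+1}t')$ has measure at most
\[
Cu\left(\rho^2(\pi_{s+1}x,\pi_sx)+\lambda+4^{-s}\right).
\]
There are at most $\exp(2^{s+3})$ such links. By Bernstein's inequality, with probability at least $1-2e^{-2^s}$ all of them satisfy
\[
|Z(\pi_{s+1}x,\pi_{s+1}t')-Z(\pi_sx,\pi_st')|\lesssim2^s+2^{s/2}\sqrt n\left(\rho(\pi_{s+1}x,\pi_sx)+\sqrt\lambda+2^{-s}\right).
\]
Let $s_0\le r$ be the smallest integer with $2^{s_0}\ge K$. In the same way, $|Z|\lesssim K+\sqrt{nK}$ on $A_{s_0}\times I_{s_0}$ with probability at least $1-2e^{-K}$. Summing over $s_0\le s<r$, with probability at least $1-Ce^{-K}$ and for all $x$ and $t'$,
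\[
|Z(\pi_rx,\pi_rt')|\lesssim2^r+\sqrt{nK}+\sqrt{n\lambda2^r}+\sqrt n\lesssim k.
\]
The last inequality holds because $n\le nK=n\lambda k\le k^2$. \qed

\section{The lower estimate}\label{sec:lower}

Fix $t\ge0$. Write $H_x=H_{x,t}$ and $D=\sup_{x\in A}|Z(x,t)|$.

\begin{proposition}\label{prop:lower}
There are absolute constants $c_0$ and $C$ such that the following holds. If $1\le k\le c_0m$, $\lambda=\log(1+k/n)$ and $\E D\le k$, then $\Lambda(A,t,\lambda)\le Ck\lambda$.
\end{proposition}

We estimate separately the widths of small pieces of $A$ and the complexity of a separated subset of $A$. In the three lemmas below we assume that
\[
1\le k\le m/200,\qquad\lambda=\log(1+k/n),\qquad\E D\le k.
\]
By symmetrization, every finite $T\subset A$ then satisfies
\begin{equation}\label{eq:symm}
\E\max_{x\in T}\sum_{i=1}^m\eps_i1_{H_x}(G_i)=\E\max_{x\in T}\sum_{i=1}^m\eps_i(1_{H_x}(G_i)-u)\le2k.
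\end{equation}

\subsection{Small pieces}

\begin{lemma}\label{lem:width}
If $y\in S^{d-1}$, $\xi>0$ and $T\subset A\cap B(y,\xi)$, then
\[
w(T)\lesssim\left(\frac\lambda\tau+\xi+\xi^2\tau\right)\sqrt k.
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is finite. Let $P$ be the orthogonal projection onto $y^\perp$ and let $W=w(PT)$, so that $w(T)\le W+\xi$. Put $\ell=\lceil16k\rceil$ and $g_i=\inr{G_i,y}$.

Since $e^{a\lambda}-1\ge ak/n$ for $a\ge1$, Lemma \ref{lem:tail}(b) provides an absolute constant $C_1$ such that $h=C_1\lambda/\tau$ satisfies $m\P(|g-t|\le h)\ge2\ell$. We claim that
\[
W<(h+\xi^2\tau+4\xi)\sqrt\ell,
\]
which proves the lemma. Suppose not.

By \eqref{eq:chernoff}, with probability at least $\frac12$ there are at least $\ell$ indices with $|g_i-t|\le h$. Condition on such a realization of $(g_i)$, and let $J$ consist of the first $\ell$ of these indices. Condition on the signs as well. The vectors $Y_i=\eps_iPG_i$, $i\in J$, are independent and standard gaussian in $y^\perp$. Their average $\bar Y$ is independent of $(Y_i-\bar Y)_{i\in J}$.

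Let $\hat x\in T$ be a maximizer of $\inr{\bar Y,x}$, chosen as a function of $\bar Y$. By the gaussian Poincar\'e inequality, $\inr{\bar Y,\hat x}$, whose mean is $W/\sqrt\ell$, has variance at most $\xi^2/\ell$. Given $\bar Y$, the variable $\inr{Y_i-\bar Y,\hat x}$ is centred and has variance at most $\xi^2$. So $\inr{Y_i,\hat x}$ has mean $W/\sqrt\ell$ and variance at most $2\xi^2$. By Chebyshev's inequality it exceeds $h+\xi^2\tau$ with probability at least $\frac78$.

Let $\alpha=\inr{\hat x,y}$. Then $|\alpha|\le1$ and $1-\alpha\le\xi^2/2$, so
\[
\eps_i(\inr{G_i,\hat x}-t)=\inr{Y_i,\hat x}+\eps_i(\alpha g_i-t),\qquad|\alpha g_i-t|\le h+\xi^2\tau.
\]
Hence $\inr{G_i,\hat x}-t$ has sign $\eps_i$ with probability at least $\frac78$, and $\eps_i(1_{H_{\hat x}}(G_i)-\frac12)$ has mean at least $\frac38$. Averaging over the signs, we obtain that conditionally on $(g_i)$,
\[
\E\max_{x\in T}\sum_{i\in J}\eps_i1_{H_x}(G_i)\ge\frac{3\ell}8.
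\]
By Jensen's inequality, including the indices outside $J$ does not decrease the left side. For the other realizations of $(g_i)$ the conditional expectation of the full maximum is non-negative. Thus the left side of \eqref{eq:symm} is at least $3\ell/16\ge3k$, a contradiction.
\end{proof}

\subsection{Separated sets}

We first treat small relative errors.

\begin{lemma}\label{lem:sep1}
There is an absolute constant $L\ge1$ such that if $\lambda\le1/L$ and $A'\subset A$ is $(L\lambda/\tau)$-separated, then
\[
\log|A'|\le2k\qquad\text{and}\qquad\gamma_2(A',\rho_{t,\lambda})\lesssim\sqrt{k\lambda}.
\]
\end{lemma}

\begin{proof}
Here $k\le2\lambda n$. Let $T\subset A'$ have cardinality at most $e^{2k}$. Put $v_x=(1_{H_x}(G_i))_{i=1}^m$ and $V=\{v_x:x\in T\}$. By Lemma \ref{lem:sym}, for distinct $x,y\in T$ the variable $\|v_x-v_y\|_2^2$ is binomial with mean at least
\[
c_1n\min\{1,\tau\|x-y\|_2\}\ge c_1Lk/2.
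\]
If $L$ is large, \eqref{eq:chernoff} and the union bound show that with probability at least $\frac12$, for all distinct $x,y\in T$,
\begin{equation}\label{eq:hamming}
\|v_x-v_y\|_2^2\ge\frac{c_1}2n\min\{1,\tau\|x-y\|_2\}\ge\max\left\{\frac{c_1}2n\rho_{t,\lambda}^2(x,y),\ \frac{c_1}4Lk\right\}.
\end{equation}
By \eqref{eq:symm} and Markov's inequality, $b(V)\le8k$ with probability at least $\frac34$. Fix a sample with both properties. Lemma \ref{lem:bernoulli} gives $w(V)\le C_2k$, where $C_2$ does not depend on $L$.

By \eqref{eq:hamming} and Sudakov's inequality, $\sqrt{Lk\log|T|}\lesssim k$. So $|T|\le e^k$ if $L$ is large. Since $\lfloor e^{2k}\rfloor>e^k$, this forces $|A'|\le e^{2k}$, and we may take $T=A'$. Then \eqref{eq:hamming} and the majorizing measures theorem give
\[
\gamma_2(A',\rho_{t,\lambda})\lesssim\frac{w(V)}{\sqrt n}\lesssim\frac k{\sqrt n}\le\sqrt{2k\lambda}.\qedhere
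\]
\end{proof}

When the error exceeds the mean, we use a second moment argument instead.

\begin{lemma}\label{lem:sep2}
If $k\ge n$ and $A'\subset A$ is $(17\sqrt\lambda/\tau)$-separated, then $\log|A'|\lesssim k\lambda$.
\end{lemma}

\begin{proof}
We have $\lambda\ge\log2$ and $u\le1/200$, so $t\ge\tau/2$. Put $\ell=\lceil100k\rceil\le m$, $q=\lfloor m/\ell\rfloor$ and $\theta=qu$. Then $1\ge\theta\ge n/(202k)\ge e^{-9\lambda}$. By Lemma \ref{lem:sym}, for distinct $x,y\in A'$,
\[
\P(G\in H_x\cap H_y)\le ue^{-289\lambda/32}\le u\theta.
\]
Form $\ell$ disjoint batches of $q$ sample points each. A batch meets $H_x$ with probability $p=1-(1-u)^q\ge\theta/2$. It meets both $H_x$ and $H_y$ with probability at most $qu\theta+q^2u^2=2\theta^2\le8p^2$.

Let $R$ be the number of $x\in A'$ for which every batch meets $H_x$, and let $M=\max_{x\in A'}N(x,t)$. Then $\E R=|A'|p^\ell$ and $\E R^2\le\E R+8^\ell(\E R)^2$. If $\E R\ge1$, it follows that
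\[
\P(M\ge\ell)\ge\P(R>0)\ge\frac{(\E R)^2}{\E R^2}\ge9^{-\ell}.
\]
On the other hand, $M$ is self-bounding: deleting one sample point decreases it by at most $1$, and these decrements sum to at most $M$. By \cite[Theorem 6.12]{BLM}, $\E e^{aM}\le\exp((e^a-1)\E M)$ for $a\ge0$. Since $\E M\le n+k\le2k$, the choice $e^a=27$ gives
\[
\P(M\ge\ell)\le27^{-\ell}e^{52k}<9^{-\ell}.
\]
Hence $\E R<1$, that is, $|A'|<p^{-\ell}\le e^{10\lambda\ell}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Let $L$ be as in Lemma \ref{lem:sep1} and put $\rho=\rho_{t,\lambda}$. Assume first that $k\le m/200$ and that either $\lambda\le1/L$ or $k\ge n$. Set $\xi=L\lambda/\tau$ in the first case and $\xi=17\sqrt\lambda/\tau$ in the second. In both cases $\xi+\xi^2\tau\lesssim\lambda/\tau$.

Let $A'$ be a maximal $\xi$-separated subset of $A$ and let $\pi\colon A\to A'$ be a nearest point map. Lemmas \ref{lem:sep1} and \ref{lem:sep2} give
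\[
\gamma_2(A',\rho)\lesssim\sqrt{k\lambda},\qquad\xi\sqrt{\log|A'|}\lesssim\frac{\lambda\sqrt k}\tau,
\]
where in the second case we used $\rho\le1$ and \eqref{eq:entropy}.

The set $U=\{x-\pi x:x\in A\}$ is a union of $|A'|$ subsets of $B(0,\xi)$. By Lemma \ref{lem:width}, each of them has width at most $C\lambda\sqrt k/\tau$. Gaussian concentration therefore gives
\[
w(U)\le\frac{C\lambda\sqrt k}\tau+\xi\sqrt{2\log|A'|}\lesssim\frac{\lambda\sqrt k}\tau.
\]
Since $\psi_\lambda$ is subadditive and $\psi_\lambda(a)\le a/\sqrt\lambda$,
\[
\rho(x,y)\le\rho(\pi x,\pi y)+\frac\tau{\sqrt\lambda}\|(x-\pi x)-(y-\pi y)\|_2.
\]
By the subadditivity of $\gamma_2$ and the majorizing measures theorem,
\[
\gamma_2(A,\rho)\lesssim\gamma_2(A',\rho)+\frac\tau{\sqrt\lambda}w(U)\lesssim\sqrt{k\lambda}.
\]

The remaining case is $\lambda>1/L$ and $k<n$. Then $n\le Lk\le m/200$, provided that $c_0=1/(200L)$. Apply what was just proved with $n$ in place of $k$. By \eqref{eq:mono},
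\[
\Lambda(A,t,\lambda)\le L\,\Lambda(A,t,\log2)\lesssim n\lesssim k\lambda.
\]
This completes the proof. \qed

\section{Proofs of the main results}

We need Proposition \ref{prop:upper} in the following form. If $0<\lambda\le1$ and $\lambda^2n\ge1+\Lambda(A,t,\lambda)$, then with probability at least $1-Ce^{-\lambda^2n}$,
\begin{equation}\label{eq:bulk}
|Z(x,t')|\le C\lambda n\qquad\text{for all }x\in A,\ t'\in[t,t+1/\tau].
\end{equation}
Indeed, $k=n(e^\lambda-1)$ satisfies $1\le\lambda n\le k\le2\lambda n\le m$.

Let $t_0=0$ and $t_{j+1}=t_j+1/(1+t_j)$. Then $(1+t_j)^2\ge1+2j$, and by Lemma \ref{lem:tail}(a), $\sigma(t)\sim\sigma(t_j)$ for $t\in[t_j,t_{j+1}]$. The far tail is handled by monotonicity:
\begin{equation}\label{eq:far}
|Z(x,t)|\le|Z(x,t')|+mQ(t')\qquad\text{for }t\ge t'.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Write $\Delta^*=\Delta^*(A,m)$ and $K=\Delta m$, and let $M$ be a large absolute constant.

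\medskip\noindent\emph{Part (a).}
Let $2M\Delta^*\le\Delta\le\frac14$. Then $K/M\ge\Theta(A,\Delta/M)\ge\Theta(A,\Delta)\ge1$. Let $J$ be the last index with $\sigma^2(t_J)\ge\Delta$. Since $t_J^2\le2\log(1/\Delta)$, we have $J+1\lesssim\log(e^e/\Delta)\le e^{K/M}$.

For $j\le J$, apply \eqref{eq:bulk} at $t_j$ with $\lambda=\sqrt\Delta/\sigma(t_j)$. This is allowed because $\lambda^2n\ge K\ge\Theta(A,\Delta)$, and we have $\lambda u\le2\sigma(t_j)\sqrt\Delta$. Hence, outside an event of probability at most $C(J+1)e^{-K}\le e^{-K/2}$,
\[
|Z(x,t)|\lesssim m\sigma(t)\sqrt\Delta\qquad\text{for all }x\in A,\ 0\le t\le t_{J+1}.
\]
Since $\sigma^2(t_{J+1})<\Delta$, \eqref{eq:far} gives $|Z(x,t)|\lesssim m\Delta$ for $t\ge t_{J+1}$.

Negative levels are treated in the same way. So with probability at least $1-2e^{-K/2}$, \eqref{eq:dkw} holds with $C_1\Delta$ in place of $\Delta$, for an absolute constant $C_1\ge4$. As \eqref{eq:dkw} is trivial for $\Delta\ge1$, rescaling $\Delta$ proves (a).

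\medskip\noindent\emph{Part (b).}
Let $\Delta\le\Delta^*/(2M)$, so that $MK<\Theta(A,M\Delta)$. By Lemma \ref{lem:single} in the appendix, we may assume that $K>c_1\log\log(e^em)\ge c_1$. For $M\ge2/c_1$ we then have $M\Delta\ge1/m$ and $\log\log(e^e/(M\Delta))\le MK/2$. Hence there is $t\ge0$ with
\begin{equation}\label{eq:bad}
\sigma^2(t)\ge M\Delta\qquad\text{and}\qquad\Lambda\left(A,t,\frac{\sqrt{M\Delta}}{\sigma(t)}\right)>\frac{MK}2.
\end{equation}
In particular, $n\ge MK\ge1$.

Suppose that \eqref{eq:dkw} holds with probability greater than $0.1$. Then $D=\sup_{x\in A}|Z(x,t)|$ satisfies $\P(D\le2\sqrt{Kn})>0.1$.

To pass to the mean we bound the variance. Let $D^{(i)}$ be the value of $D$ when $G_i$ is replaced by an independent copy, and let $\E'$ be the expectation over that copy. The supremum defining $D$ ranges over finitely many values, so it is attained at some $x$, and
\[
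\sum_i\E'(D-D^{(i)})_+^2\le\sum_i\left(1_{H_{x,t}}(G_i)+u\right)\le D+2n.
\]
By the Efron--Stein inequality, the variance of $D$ is at most $\E D+2n$. Chebyshev's inequality now gives $\E D\le2\sqrt{Kn}+\sqrt{10(\E D+2n)}$.

Consequently $\E D\le k:=C_2\sqrt{Kn}$ and $k\ge1$, for a constant $C_2$ that does not depend on $M$. If $M$ is large, then
\[
k\le\frac{C_2n}{\sqrt M}\le c_0m,\qquad\lambda:=\log\left(1+\frac kn\right)\le C_2\sqrt{\frac\Delta u}\le\frac{\sqrt{M\Delta}}{\sigma(t)}.
\]
By \eqref{eq:bad}, \eqref{eq:mono} and Proposition \ref{prop:lower},
\[
\frac{MK}2<\Lambda(A,t,\lambda)\le Ck\lambda\le CC_2^2K,
\]
which is false for large $M$. \qed

\subsection{Proof of Theorem \ref{thm:level}}

Write $\delta^*=\delta^*(A,m,t)$ and $D=\sup_{x\in A}|Z(x,t)|$. By \eqref{eq:mono}, the condition defining $\delta^*$ is preserved when $\delta$ increases.

For the upper bound we may assume that $\delta^*<\frac12$. Let $k=2\delta^*m$. For every integer $j\ge1$, Proposition \ref{prop:upper} gives $\P(D>Cjk)\le Ce^{-j}$ if $jk\le m$. For $jk>m$ this bound is trivial. Hence $1+\E D\lesssim k$.

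For the lower bound let $k=1+\E D$ and $\lambda=\log(1+k/n)$. If $k>c_0m$ there is nothing to prove. Otherwise $\Lambda(A,t,\lambda)\lesssim k\lambda$ by Proposition \ref{prop:lower}.

If $n\ge1$, then for any fixed $x$ we have $\E Z^2(x,t)\ge n/2$ and $\E Z^4(x,t)\le4n^2$, so $\E D\gtrsim\sqrt n$ by H\"older's inequality. Thus in all cases $k\lambda\ge\frac12\min\{k,k^2/n\}\gtrsim1$. It follows that for a large $C$, the number $\delta=Ck/m$ either exceeds $1$ or satisfies the condition defining $\delta^*$. \qed

\section{Other proofs}

\subsection{Proof of Corollary \ref{cor:examples}}

(a) Let $\lambda\le1$. Balls of radius $\eps\le1$ in $\rho_{t,\lambda}$ contain Euclidean balls of radius $\eps^2/\tau$, so the upper bound in \eqref{eq:entropy} and the volumetric estimate give $\Lambda(S^{d-1},t,\lambda)\lesssim d\log(e\tau)$. The sphere contains a $1/\tau$-separated set of cardinality at least $\exp(cd\log(e\tau))$, and this set is $1$-separated in $\rho_{t,\lambda}$. Hence
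\begin{equation}\label{eq:sphere}
\Lambda(S^{d-1},t,\lambda)\sim d\log(e\tau).
\end{equation}
For $\Delta\le\frac14$, the largest $t$ with $\sigma^2(t)\ge\Delta$ has $\tau\sim\sqrt{\log(e/\Delta)}$. So $\Theta(S^{d-1},\Delta)\sim d\log\log(e^e/\Delta)$, and solving for $\Delta$ gives the claim.

(b) We have $\Lambda(A,t,\lambda)\lesssim\tau^2w^2(A)/\lambda$, and $\tau^2\sigma(t)\lesssim1$. Therefore $\Theta(A,\Delta)\lesssim(1+w^2(A))/\sqrt\Delta$.

(c) Here $w(A)\sim1$, so the upper bound follows from (b). If $2d^{-1/2}\le\lambda\le1$, then $\rho_{0,\lambda}(x,y)=\|x-y\|_2/\sqrt\lambda$ on $A$, so $\Lambda(A,0,\lambda)\sim1/\lambda$. By \eqref{eq:mono}, for $\Delta\le\frac14$,
\[
\Theta(A,\Delta)\gtrsim\min\{\Delta^{-1/2},\sqrt d\}\ge\min\{\Delta^{-1/2},m^{1/3}\}.
\]
Thus $\Delta^*(A,m)\gtrsim m^{-2/3}$. \qed

\subsection{Proof of Theorem \ref{thm:gamma1}}

We first show that for $\lambda\le1$,
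\begin{equation}\label{eq:g1}
\Lambda(A,t,\lambda)\lesssim\tau\gamma\log(e/\lambda).
\end{equation}
Let $B=\tau\gamma$. Choose an admissible sequence such that for every $x\in A$ the numbers $a_s=2^s\tau\|x-\pi_sx\|_2$ satisfy $\sum_sa_s\le2B$. Using the three terms of $\psi_\lambda$ in turn,
\[
\sum_s2^{s/2}\rho_{t,\lambda}(x,\pi_sx)\le\sum_{2^s\le B}2^{s/2}+\sum_{B<2^s\le B/\lambda}\sqrt{a_s}+\sum_{2^s>B/\lambda}\frac{a_s}{\sqrt{2^s\lambda}}.
\]
The first and last sums are at most $C\sqrt B$. By Cauchy--Schwarz, the middle one is at most $C\sqrt{B\log(e/\lambda)}$. This proves \eqref{eq:g1}.

In the definition of $\Theta$ we have $\tau\lesssim\sqrt{\log(e/\Delta)}$ and $\lambda\ge\sqrt\Delta$. Hence $\Theta(A,\Delta)\lesssim\gamma\log^{3/2}(e/\Delta)$, which gives the upper bound.

For the converse let $R=m/\gamma$. If $R<2^{16}$, take $A=S^{d-1}$ with $d=\lceil\gamma\rceil+1$ and use \eqref{eq:sphere}. Otherwise put
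\[
J=\lfloor\tfrac1{16}\log_2R\rfloor,\qquad d_j=2^j\lceil\gamma\rceil,\qquad r_j=\frac{2^{-j}}J\qquad(0\le j\le J).
\]
With $\alpha=(1-\sum_{j=1}^Jr_j^2)^{1/2}$, define the symmetric set of unit vectors
\[
A=\left\{(\pm\alpha,r_1z_1,\dots,r_Jz_J):\ z_j\in\{\pm d_j^{-1/2}\}^{d_j}\right\}.
\]
Freezing the blocks with $j>l$ gives a subset of cardinality at most $2^{2d_l}$. This subset is a $2r_l$-net of $A$, and it is all of $A$ when $l=J$. Using it at the first level $s$ with $2^s\ge2d_l$, we obtain
\[
\gamma_1(A)\lesssim d_0+\sum_{l<J}d_lr_l\lesssim\gamma.
\]

Next, we claim that
\begin{equation}\label{eq:example}
\Lambda(A,t,\lambda)\gtrsim\tau\gamma J\qquad\text{if }\tau\lesssim J\text{ and }\lambda\le R^{-1/8}.
\end{equation}
Note that then $\lambda\le4^{-J}\le r_J$. Let $G^{(j)}$ be independent standard gaussian vectors in $\R^{d_j}$ and consider the process $X_x=\sum_{j=1}^J\sqrt{\tau r_j}\inr{G^{(j)},z_j}$ on $A$. If $a=\|x-x'\|_2$, then
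\[
\E(X_x-X_{x'})^2=\tau\sum_{j=1}^Jr_j\|z_j-z_j'\|_2^2.
\]
This is bounded by each of the three quantities
\[
\frac{4\tau}J\lesssim1,\qquad\tau\sum_j\min\left\{4r_j,\frac{a^2}{r_j}\right\}\lesssim\tau a,\qquad\frac{\tau a^2}{r_J}\le\frac{\tau^2a^2}\lambda.
\]
So $\|X_x-X_{x'}\|_{L_2}\lesssim\rho_{t,\lambda}(x,x')$, and
\[
\gamma_2(A,\rho_{t,\lambda})\gtrsim\E\sup_{x\in A}X_x=\sum_{j=1}^J\sqrt{2\tau r_jd_j/\pi}\gtrsim\sqrt{\tau\gamma J}.
\]
This proves \eqref{eq:example}.

Choose $t\ge0$ with $\sigma^2(t)=R^{-1/4}$, so that $\tau\sim\sqrt{\log R}\lesssim J$. For $\Delta\le R^{-1/2}$ we have $\sqrt\Delta/\sigma(t)\le R^{-1/8}$, and \eqref{eq:example} gives $\Theta(A,\Delta)\gtrsim\gamma\log^{3/2}R$. Therefore
\[
\Delta^*(A,m)\gtrsim\min\{R^{-1/2},R^{-1}\log^{3/2}R\}\gtrsim R^{-1}\log^{3/2}R,
\]
as required. \qed

\subsection{Proof of Corollary \ref{cor:unif}}

The lower bound follows from Theorem \ref{thm:level} and the fact that $\|F_{m,x}-F_g\|_{L_\infty}\ge\frac1{2m}$.

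For the upper bound, let $\delta^*(A,m,0)<\delta\le\frac14$. Since $\lambda_0(\delta)\le2\delta$, we have $1+\Lambda(A,0,2\delta)\le2\delta^2m$. At each $t=t_j$ with $u=Q(t_j)\ge2\delta$ choose $\lambda=2\delta/u$. Using $\tau^2u\le2$ and \eqref{eq:mono},
\[
\lambda^2n=\frac{4\delta^2m}u\ge2\tau^2\delta^2m\ge1+\Lambda(A,t,\lambda).
\]
So \eqref{eq:bulk} applies and bounds $|Z|$ by $C\delta m$ on $A\times[t_j,t_{j+1}]$. Larger levels are covered by \eqref{eq:far}. Since $\tau^2\ge1+2j$ and $2\delta^2m\ge1$, the probabilities of failure sum to at most $Ce^{-2\delta^2m}$. Hence
\[
\P\Big(\sup_{x\in A}\|F_{m,x}-F_g\|_{L_\infty}>C\delta\Big)\le Ce^{-2\delta^2m}.
\]
This is trivially true for $\delta>\frac14$ as well, and integrating it gives the upper bound.

Finally, $\delta\le\lambda_0(\delta)\le2\delta$ for $\delta\le\frac12$. The estimate in terms of $\gamma$ thus follows from \eqref{eq:g1} with $t=0$. Its sharpness follows from \eqref{eq:example} with $t=0$, or from \eqref{eq:sphere} when $m/\gamma<2^{16}$. \qed

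\appendix
\section{A single direction}

The necessity of the iterated logarithm for a single random variable was shown in \cite{BMvar}. We need it for each fixed $m$, in the following form.

\begin{lemma}\label{lem:single}
There is an absolute constant $c_1$ such that if $\Delta m\le c_1\log\log(e^em)$, then for any $x\in S^{d-1}$ the inequality \eqref{eq:dkw} with $A=\{x\}$ fails with probability at least $0.9$.
\end{lemma}

\begin{proof}
Let $K=\Delta m$. The variables $U_i=F_g(\inr{G_i,x})$ are uniform in $(0,1)$. With $R(v)=|\{i:U_i\le v\}|$, \eqref{eq:dkw} implies that
\begin{equation}\label{eq:unif}
|R(v)-mv|\le K+\sqrt{Kmv}\qquad\text{for all }v\in(0,1].
\end{equation}
Suppose that $K\le1/100$. With probability at least $1-e^{-3}>0.9$ we have $\min_iU_i\le3/m$. The jump of $R$ at that point then contradicts \eqref{eq:unif}, because $2(K+\sqrt{3K})<1$.

If $K>1/100$, then by choosing $c_1$ small we may assume that $m$ is larger than any given absolute constant. Let $J=\lfloor\frac12\log_2m\rfloor$ and $R_j=R(2^{-j})$. For $j<J$, \eqref{eq:unif} implies
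\begin{equation}\label{eq:step}
R_j\ge2^{-j-1}m\ge\sqrt m/2\qquad\text{and}\qquad|R_{j+1}-R_j/2|\le4\sqrt{KR_j}.
\end{equation}
Given $R_0,\dots,R_j$, the variable $R_{j+1}$ is binomial with parameters $R_j$ and $\frac12$. When $R_j\ge\sqrt m/2$ we have $1/100<K\le cR_j$. So by the standard lower bound on binomial tails, the second inequality in \eqref{eq:step} fails with conditional probability at least $e^{-CK}$.

Hence \eqref{eq:unif} has probability at most $\exp(-Je^{-CK})$. If $c_1\le1/(2C)$, then $e^{CK}\le\sqrt{\log(e^em)}$, and this probability is less than $0.1$ for large $m$.
\end{proof}

\end{document}
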